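\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tOh}{\widetilde{\mathcal{O}}}
\newcommand{\ed}{\mathsf{ed}}
\newcommand{\aed}{\ed^{w,o}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Bounded Edit Distance: Affine Gap Costs Require Cubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The edit distance $k$ of two strings of length at most $n$ can be computed in $\Oh(n+k^2)$ time [Landau and Vishkin, JCSS'88]. Gorbachev and Kociumaka [STOC'25] extended this bound, up to polylogarithmic factors, to every fixed integer weight function, and they showed how to maintain the distance in $\tOh(k)$ time per update. The scoring schemes used in bioinformatics have one more ingredient: every run of insertions or deletions pays an opening penalty. This is the model of \emph{affine gap costs}.

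We show that the opening penalty changes the exponent. Our main result is a single, fixed integer scoring scheme with affine gap costs for which the Strong Exponential Time Hypothesis rules out $n^{1+o(1)}+\Oh(k^{3-\epsilon})$ time. More precisely, the scheme requires $\sqrt{nk^3}/n^{o(1)}$ time throughout the range $n^{1/3}\le k\le n$. Without the opening penalty, this much time suffices even for arbitrary real weights. After almost-linear initialization, a dynamic algorithm for the scheme needs $k^{2-o(1)}$ time per update.

We complement the lower bound with a deterministic $\tOh(n+k^{\omega+1})$-time algorithm for every fixed integer scheme, where $\omega$ is the exponent of matrix multiplication. The worst-case exponent of $k$ therefore lies between $3$ and $3.372$, and it equals $3$ if $\omega=2$.
\end{abstract}

\section{Introduction}

The \emph{edit distance} $\ed(X,Y)$ counts the insertions, deletions, and substitutions in a shortest sequence of edits that turns $X$ into $Y$. Dynamic programming computes it in $\Oh(n^2)$ time for strings of length at most $n$~\cite{WF74}, and the Strong Exponential Time Hypothesis (SETH) excludes any polynomial improvement~\cite{BI18,BK15}. Similar strings can be compared much faster: Landau and Vishkin~\cite{LV88} solve the \emph{bounded} problem in $\Oh(n+k^2)$ time, where $k$ is the distance. A recent line of work asks how much of this guarantee survives under realistic costs.

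\paragraph*{Weighted Edit Distance}
A weight function $w$ assigns a cost $w(a,b)$ to a substitution, $w(a,\varepsilon)$ to a deletion, and $w(\varepsilon,b)$ to an insertion. It is normalized so that matches are free and every edit costs at least $1$. For arbitrary real weights, Das, Gilbert, Hajiaghayi, Kociumaka, and Saha~\cite{DGHKS23} obtained $\Oh(n+k^5)$ time. Cassis, Kociumaka, and Wellnitz~\cite{CKW23} improved this to $\tOh(n+\sqrt{nk^3})\le\tOh(n+k^3)$.\footnote{The notation $\tOh(\cdot)$ suppresses factors polylogarithmic in $n$.} Gorbachev and Kociumaka~\cite{GK25} observed that practical substitution matrices have small integer entries. For every fixed integer weight function, they achieved $\tOh(n+k^2)$ time statically and $\tOh(k)$ time per update dynamically. Both bounds are optimal under SETH.

\paragraph*{Affine Gap Costs}
Substitution matrices are normally used together with a penalty for opening a gap, as in Gotoh's algorithm~\cite{Got82}. A \emph{gap} is a maximal run of insertions or a maximal run of deletions. A \emph{scoring scheme} $(w,o)$ consists of a normalized integer weight function $w$ over a finite alphabet and an integer $o\ge 0$. An alignment pays the weights of its edits plus $o$ for each gap, and $\aed(X,Y)$ is the minimum cost of an alignment.\footnote{Equivalently, one maximizes the total similarity $w(a,\varepsilon)+w(\varepsilon,b)-w(a,b)$ of the aligned pairs minus $o$ per gap. Letter-dependent insertion and deletion weights thus correspond to letter-dependent match scores.}

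If the weights do not depend on the letters, the wavefront algorithm~\cite{MMME21} applies, and it can be implemented in $\Oh(n+k^2)$ time~\cite{EP22}. For general schemes, we know of no bound better than the $\Oh(nk)$ time of banded dynamic programming~\cite{Got82,Ukk85}. Letter-dependent weights and the opening penalty are therefore each harmless alone, which suggests the following question.
\begin{quote}
\centering\emph{Does every fixed scoring scheme admit an $\tOh(n+k^2)$-time algorithm?}
\end{quote}
Our main result is a negative answer, by a full factor of $k$.

\begin{theorem}\label{thm:cubic}
There is a scoring scheme $(w,o)$, with $o=2$, such that the following holds unless SETH fails. For every $\epsilon>0$, no algorithm computes $k=\aed(X,Y)$ for strings of length at most $n$ in $n^{1+o(1)}+\Oh(k^{3-\epsilon})$ time.
\end{theorem}

The reduction covers every polynomial relation between $n$ and $k$ with $k>n^{1/3}$.

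\begin{theorem}\label{thm:curve}
Assume SETH, and let $\frac13<\kappa\le1$ and $\epsilon>0$. For the scheme of Theorem~\ref{thm:cubic}, no algorithm decides $\aed(X,Y)\le k$, for strings of length at most $n$ and thresholds $k\le n^\kappa$, in $\Oh(n^{(1+3\kappa)/2-\epsilon})$ time.
\end{theorem}

Thus one fixed scheme with an opening penalty needs all of the $\sqrt{nk^3}$ time that suffices for arbitrary real weights without it. The dynamic result of~\cite{GK25} does not extend either.

\begin{corollary}\label{cor:dynamic}
Assume SETH, and let $\epsilon>0$. For the same scheme, no data structure can be initialized on two equal strings in $n^{1+o(1)}$ time and then maintain their distance under edits in amortized time $k^{2-\epsilon}n^{o(1)}$, where $k$ is an upper bound on the distance.
\end{corollary}

Our second result shows that no fixed scheme is much harder. From now on, $\omega>2$ is any constant such that $N\times N$ matrices can be multiplied in $\Oh(N^\omega)$ operations. One may take $\omega=2.372$~\cite{ADVXXZ25}.

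\begin{theorem}\label{thm:algo}
Fix a scoring scheme $(w,o)$. Given strings $X,Y$ of length at most $n$, the distance $k=\aed(X,Y)$ can be computed deterministically in $\tOh(n+k^{\omega+1})$ time.
\end{theorem}

Theorems~\ref{thm:cubic} and~\ref{thm:algo} match if $\omega$ can be taken arbitrarily close to $2$.

\subparagraph*{Related Results}
The closest earlier lower bound is that of~\cite{CKW23}. It has the same form $\sqrt{nk^3}$ and needs no opening penalty. However, it covers only $k\ge\sqrt n$, so it reaches $k^{2.5}$ rather than $k^3$, and it uses input-dependent fractional weights. It also assumes the APSP Hypothesis, which Alman and Vassilevska Williams~\cite{AV26} have since refuted. Other recent work without the opening penalty treats dynamic algorithms for arbitrary weights~\cite{BGK25} and integer metrics~\cite{Wan26}.

\paragraph*{Open Questions}
With current matrix multiplication algorithms, our bounds do not meet, and we do not know whether $\tOh(n+k^3)$ time is achievable. Our hard scheme is artificial: its alphabet and weights are large constants, and it violates the triangle inequality. It rules out a general analogue of~\cite{GK25}, but it does not show that any particular biological scoring matrix is hard.

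\section{Technical Overview}

The algorithms of~\cite{CKW23,GK25} rest on planarity: two crossing alignments can exchange their tails for free. With affine costs, an exchange may split a gap in two and cost $\Oh(1)$ more. The lower bound exploits this small defect, and the algorithm uses the fact that it is small.

\paragraph*{The Lower Bound}

\subparagraph*{Technical Contribution 1: Alignments That Simulate Automata}
We design weights under which cheap alignments follow prescribed \emph{wires}. A gap lets one wire jump over another, and the opening penalty makes it costly to change wires at the crossing. This lets us simulate a nondeterministic two-tape automaton (Section~\ref{sec:sim}). Normalization imposes two restrictions. Equal letters can always be skipped for free, and edits must be paid for, which we do by increasing the \emph{offset} between the two heads.

\subparagraph*{Technical Contribution 2: The Offset as a Register}
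Our strings consist of blanks with a marker in every $S$-th position. The offset modulo $S$ stores about $\log S$ bits. Changing the speed of one head at a marker doubles the offset and exposes its top bit, as in Minsky's counter machines~\cite{Min61}. The markers can therefore spell out a program that operates on the offset. Since markers are sparse, an alignment can travel a long way at any offset for a small cost.

\subparagraph*{Technical Contribution 3: Three Loops of Length About $k$}
Consider the extreme case, in which the register has about $\log k$ bits. We need to search over about $3\log k$ Boolean variables.

One third of the variables select one of about $k$ \emph{rounds}, in which the alignment passes from one cheap diagonal to another. This selection mechanism comes from~\cite{CKW23}. A round repeats the same programs about $k$ times. While the alignment waits, its offset drifts at a fixed rate, so the choice of a repetition determines the input $\tau$ of the program. This accounts for the second third. The program guesses the last third.

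The register cannot hold both $\tau$ and the guess. However, the alignment reaches the second diagonal only if the program restores $\tau$, up to a known shift. This one check at the end lets the program erase $\tau$ and guess it again for every clause. A sum of squares forces all the guesses to agree, in the spirit of Behrend's construction~\cite{Beh46} and its use in~\cite{ALW14}.

Finally, we put $b$ programs and $b$ advice strings in each repetition. The length and the distance grow by a factor of $b$, while the search space grows by $b^2$. This makes the lower bound exceed the input size.

\paragraph*{The Algorithm}
As in~\cite{CKW23,GK25}, an optimal alignment leaves a given approximate one only in highly repetitive regions. These regions consist of $\Oh(k)$ periodic pieces, and each piece reduces to $(\min,+)$ products of matrices of dimension $\Oh(k)$.

\subparagraph*{Technical Contribution 4: Multiplying Near-Monge Matrices}
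Our matrices satisfy the Monge inequality only up to an additive constant, so the core-sparse multiplication used in~\cite{GK25} does not apply. We cover the optimal index triples by cubes on which both factors are almost sums of a row term and a column term. Each cube is then a product with small entries. Related decompositions were used for bounded-difference matrices~\cite{BGSW19} and near-convex sequences~\cite{BC23}.

\section{Preliminaries}

We write $[i\dd j)$ for $\{i,\ldots,j-1\}$ and $X[i\dd j)$ for $X[i]\cdots X[j-1]$. The \emph{alignment graph} of $X$ and $Y$ has vertices $(x,y)$ for $0\le x\le|X|$ and $0\le y\le|Y|$. The edges from $(x,y)$ to $(x+1,y)$, $(x,y+1)$, and $(x+1,y+1)$ are called horizontal, vertical, and diagonal. Their weights are $w(X[x],\varepsilon)$, $w(\varepsilon,Y[y])$, and $w(X[x],Y[y])$, respectively. An edge of weight $0$ is a \emph{match}, and any other edge is an \emph{edit}. The cost of a path is its weight plus $o$ times its number of gaps. An \emph{alignment} is a path from $(0,0)$ to $(|X|,|Y|)$. The \emph{offset} of $(x,y)$ is $y-x$.

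SETH~\cite{IP01} states that for every $\delta>0$ there is a $q$ such that $q$-SAT on $\nu$ variables cannot be solved in $\Oh(2^{(1-\delta)\nu})$ time. The $(\min,+)$ product is defined by $(A\otimes B)_{i,j}=\min_m(A_{i,m}+B_{m,j})$.

\begin{fact}[\cite{LV88}]\label{fct:lv}
An alignment with $e=\ed(X,Y)$ edits can be found in $\Oh(n+e^2)$ time.
\end{fact}

\begin{fact}[\cite{AGM97}]\label{fct:agm}
The $(\min,+)$ product of two $h\times h$ integer matrices with entries of absolute value at most $F\ge1$ can be computed in $\tOh(Fh^\omega)$ time.
\end{fact}

\section{Efficient $(\min,+)$ Multiplication of Near-Monge Matrices}

In this section, the input matrices have entries that are $\infty$ or non-negative $\Oh(\log n)$-bit integers.

\begin{definition}
A matrix $A$ is \emph{$c$-Monge} if $A_{i,j}+A_{i',j'}\le A_{i,j'}+A_{i',j}+c$ for all $i\le i'$ and $j\le j'$.
\end{definition}

Submatrices inherit this property. Moreover, the error does not accumulate under products.

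\begin{lemma}\label{lem:closed}
If $A$ and $B$ are $c$-Monge, then so is $C=A\otimes B$.
\end{lemma}
\begin{proof}
Let $i\le i'$ and $j\le j'$, and write $C_{i,j'}=A_{i,m}+B_{m,j'}$ and $C_{i',j}=A_{i',m'}+B_{m',j}$. Bound $C_{i,j}$ using the middle index $\min(m,m')$ and $C_{i',j'}$ using $\max(m,m')$. The claim follows from the inequality for $B$ if $m\le m'$ and from that for $A$ otherwise.
\end{proof}

\begin{lemma}\label{lem:product}
For a constant $c\ge1$, the product of two $c$-Monge $N\times N$ matrices can be computed in $\tOh(N^\omega)$ time.
\end{lemma}
\begin{proof}
Pad the matrices $A,B$ with $\infty$ so that $N$ is a power of two. We may assume that each has a finite entry. Let $R$ exceed twice the largest finite entry, and let $T_{i,j}=R|i-j|$, which is $0$-Monge. The matrix $T\otimes A\otimes T$ is finite and $c$-Monge, and linear scans compute it in $\Oh(N^2)$ time. It agrees with $A$ on the finite entries and is at least $R$ elsewhere. After treating $B$ likewise, we may assume that all entries are finite.

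Let $C=A\otimes B$ and $f(i,m,j)=A_{i,m}+B_{m,j}$. The \emph{slack} of a triple $(i,m,j)$ is $f(i,m,j)-C_{i,j}$. For $i\le i'$ and $m\le m'$, the \emph{defect} of the corresponding rectangle of $A$ is $A_{i,m'}+A_{i',m}-A_{i,m}-A_{i',m'}$, and similarly for $B$. Defects are at least $-c$, and they add up when a rectangle is subdivided. If also $j\le j'$, then
\begin{equation}\label{eq:exchange}
f(i,m',j)+f(i',m,j')-f(i,m,j)-f(i',m',j')
\end{equation}
is the sum of a defect of $A$ and a defect of $B$.

\emph{Approximate range minima.}
Fix $i$ and a dyadic interval $M$. Find the best $m\in M$ for the middle column $j$. Recurse on the earlier columns with the part of $M$ up to $m$, and on the later columns with the part from $m$ on. Stop when only one index or no column remains. Since $B$ is $c$-Monge, each restriction raises the minimum for any column by at most $c$. Each recursion level takes $\Oh(|M|)$ time, and the answer is stored as a step function of $j$.

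Doing this for all $i$ and $M$ takes $\tOh(N^2)$ time. Afterwards, for any $i,j$ and any interval $M$, we obtain in $\tOh(1)$ time a value $\tilde f(i,M,j)$ that overestimates $\min_{m\in M}f(i,m,j)$ by at most $E_0=c(1+\log N)$.

\emph{Live cubes and flat cubes.}
Consider a dyadic cube $I\times M\times J$ with extreme indices $i^\pm,m^\pm,j^\pm$. Call it \emph{live} if
\begin{align*}
\tilde f(i^+,[m^-\dd N),j^+)&\le\tilde f(i^+,[0\dd N),j^+)+E_0+2c\quad\text{and}\\
\tilde f(i^-,[0\dd m^+],j^-)&\le\tilde f(i^-,[0\dd N),j^-)+E_0+2c.
\end{align*}
A cube containing a triple $(i,m,j)$ of slack zero is live. Indeed, let $m^*$ be optimal for $(i^+,j^+)$. Either $m^*\ge m^-$, or $m^*<m$ and~\eqref{eq:exchange} shows that $(i^+,m,j^+)$ has slack at most $2c$. This gives the first condition, and the second is symmetric. Conversely, a live cube has witnesses $(i^+,m,j^+)$ with $m\ge m^-$ and $(i^-,m',j^-)$ with $m'\le m^+$, both of slack at most $E=2E_0+2c$.

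Let $F=2E+9c$. Call the cube \emph{flat} if $|A_{i,m}-A_{i,m^-}-A_{i^-,m}+A_{i^-,m^-}|\le F$ on $I\times M$ and the analogous bound holds for $B$ on $M\times J$. For a cube of side $h$, this can be tested in $\Oh(h^2)$ time. On a flat cube,
\[f(i,m,j)=\alpha(i)+\beta(j)+\gamma(m)+A'_{i,m}+B'_{m,j},\qquad |A'_{i,m}|,|B'_{m,j}|\le F.\]
Indices with $\gamma(m)>\min\gamma+4F$ can be dropped. Hence Fact~\ref{fct:agm} computes $\min_{m\in M}f(i,m,j)$ for all $(i,j)\in I\times J$ in $\tOh(h^\omega)$ time.

\emph{The algorithm.}
Start with the whole cube. Discard the current cube if it is not live, process it as above if it is flat, and otherwise recurse on its eight subcubes. Cubes of side $1$ are flat, so every triple of slack zero lies in a processed cube.

Index the cubes of side $h$ by integer triples, and partition them into $\Oh((N/h)^2)$ lines in direction $(1,-1,1)$. We claim that a cube lying strictly between two live cubes of its line is flat. The two live cubes provide triples $(i_1,m_1,j_1)$ and $(i_2,m_2,j_2)$ of slack at most $E$ with $i_1<I<i_2$, $m_2<M<m_1$, and $j_1<J<j_2$. By~\eqref{eq:exchange}, the rectangles they span in $A$ and $B$ each have defect at most $2E+c$. Every subrectangle is one of at most nine parts of a subdivision, so its defect lies in $[-c,F]$. This proves the claim.

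Each line thus has at most two cubes that are split. The time per recursion level is $\tOh((N/h)^2h^\omega)\le\tOh(N^\omega)$.
\end{proof}

\section{Static Algorithm}

Let $W$ be the largest weight plus $o$. Use Fact~\ref{fct:lv} to find an alignment $\cA$ with $e=\ed(X,Y)$ edits, and assume $e\ge1$. With $K=We$, we have $e\le k\le K$. Both $\cA$ and all optimal alignments stay in the \emph{band} of offsets $[-K\dd K]$.

\subsection{Reduction to Periodic Pieces}

Call $X[x\dd x')$ a \emph{copy} if it equals $X[x-s\dd x'-s)$ for some $1\le s\le\min(2K,x)$. Such a fragment has period $s$. Factorize $X$ from left to right, each time taking the longest copy, or one letter if there is no nonempty copy. Suffixes of copies are copies, so every copy contains at most one starting position of a factor. The factorization takes $\Oh(n\log n)$ time: keep the suffix-array ranks of the last $2K$ positions in a search tree, and compare the current suffix with its two neighbors.

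Cut $\cA$ into \emph{pieces}. Each edit is a piece, and each maximal run of matches is cut wherever a factor starts. A piece is \emph{active} if it belongs to an interval of consecutive pieces of which at least a $1/(2W+7)$ fraction are edits. Prefix sums identify the active pieces in linear time. There are $\Oh(e)$ of them, because a minimal cover by such intervals covers each piece at most twice.

The next lemma adapts the self-edit distance argument of~\cite{CKW23,GK25}.

\begin{lemma}\label{lem:local}
Every optimal alignment $\cB$ contains all inactive pieces.
\end{lemma}
\begin{proof}
Remove the matches shared by $\cA$ and $\cB$. What remains are pairs of subpaths $\cA',\cB'$ with common endpoints $(x,y)$ and $(x',y')$. Take a nonempty pair, and let $e'$ be the number of edits in $\cA'$. No gap extends over a match, so optimality implies that $\cB'$ costs no more than $\cA'$. Hence $\cB'$ has at most $We'$ edits. Also $e'\ge1$, since otherwise the two subpaths would consist of the same matches.

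Remove from $Y[y\dd y')$ the letters that either subpath inserts or substitutes, and cut wherever either makes a deletion. At most $(W+1)e'+1$ fragments remain. The subpaths match each of them to two fragments of $X$ at distinct positions at most $2K$ apart, and the later of the two is a copy. These copies are disjoint, because both alignments are monotone. Their total length is at least $y'-y-(W+1)e'\ge x'-x-(W+2)e'$.

Thus at most $(2W+4)e'$ factors start in $[x\dd x')$. It follows that $\cA'$ meets at most $(2W+7)e'$ pieces, all of which are therefore active.
\end{proof}

\subsection{Transfer Matrices}

Subdivide every diagonal edge at its midpoint, giving its weight to the first half. Every edge now leads from a \emph{layer} $x+y=t$ to layer $t+1$, and each layer has at most one point of each offset. A \emph{state} is a pair $(d,\mu)$ of an offset $d\in[-K\dd K]$ and a mode $\mu\in\{\text{horizontal},\text{vertical},\text{diagonal}\}$. We order the states lexicographically.

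Let $\mathrm{sw}(\mu,\mu')=o$ if $\mu'$ is neither $\mu$ nor diagonal, and $\mathrm{sw}(\mu,\mu')=0$ otherwise. If an edge of direction $\theta$ and weight $z$ leads from offset $d$ in layer $t$ to offset $d'$, put
\[(M_t)_{(d,\mu),(d',\mu')}=\mathrm{sw}(\mu,\theta)+z+\mathrm{sw}(\theta,\mu').\]
All other entries are $\infty$. The function $\mathrm{sw}$ satisfies the triangle inequality. Hence the entries of $M_t\otimes\cdots\otimes M_{t'-1}$ between diagonal modes are the minimum costs of paths within the band.

Each $M_t$ is $2o$-Monge. Indeed, if the right-hand side of the inequality is finite, planarity forces the two edges involved to share an endpoint. Exchanging the modes at that endpoint changes two switching costs, each by at most $o$.

\begin{lemma}\label{lem:box}
The product of $\Oh(K)$ consecutive matrices $M_t$ can be computed in $\tOh(K^\omega)$ time.
\end{lemma}
\begin{proof}
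Use a balanced product tree. A product of $\ell$ layers is $2o$-Monge by Lemma~\ref{lem:closed}, and its finite entries satisfy $|d-d'|\le\ell$. Multiplying two such matrices takes $\Oh(K/\ell)$ products of blocks of dimension $\Oh(\ell)$. By Lemma~\ref{lem:product}, a level of the tree costs $\tOh((K/\ell)^2\ell^\omega)\le\tOh(K^\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
Inactive pieces consist of matches. By Lemma~\ref{lem:local}, the distance is therefore the sum, over the maximal intervals of active pieces, of the cheapest cost between their endpoints within the band. It suffices to multiply the matrices $M_t$ along each of the $\Oh(k)$ active pieces in $\tOh(K^\omega)$ time.

Lemma~\ref{lem:box} handles pieces with at most $8K$ layers. A longer piece, from layer $t_1$ to layer $t_2$, matches a fragment of $X$ to a fragment of $Y$ with a period $s\le2K$. For $t_1+4K\le t\le t_2-4K$, the matrix $M_t$ depends only on letters of these fragments. In that range, the sequence $(M_t)$ has period $2s$. The product thus has the form $P\otimes Q^{\otimes r}\otimes P'$, where $P,Q,P'$ are products of $\Oh(K)$ layers. We compute these by Lemma~\ref{lem:box}, and the power by repeated squaring with Lemma~\ref{lem:product}.
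\end{proof}

\section{Simulating Two-Tape Automata}\label{sec:sim}

\begin{definition}\label{def:aut}
A \emph{two-tape automaton} has a finite alphabet $\Gamma$ in which some letters are \emph{wildcards}, a finite set of states containing $q_0$, and finitely many transitions. A transition $(q,\alpha,v,q')$ leads from $q$ to $q'$, reading a non-wildcard letter $\alpha$ from the first tape and a word $v$ from the second. It must be of one of two kinds:
\begin{itemize}
\item a \emph{proper} transition has $|v|\ge2$;
\item an \emph{idle} transition has $q=q'=q_0$, and $v$ is $\alpha$ or a single wildcard.
\end{itemize}
All idle transitions with $v=\alpha$ must be present. The automaton \emph{accepts} $(U,V)$ if some sequence of transitions from $q_0$ to $q_0$ reads $U$ and $V$.
\end{definition}

For a fixed word $\pi$, write $\langle U\rangle=\pi\,U[0]\,\pi\,U[1]\cdots\pi\,U[|U|-1]\,\pi$. Let $\mathrm{wild}(V)$ be the number of wildcards in $V$.

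\begin{proposition}\label{prp:sim}
For every two-tape automaton, there are a scoring scheme $(w,2)$, integers $N,\Lambda$, and a word $\pi$ of length $N-1$ with the following property. If $U$ has no wildcards, then the automaton accepts $(U,V)$ if and only if
\[\ed^{w,2}(\langle U\rangle,\langle V\rangle)\le\Lambda N(|V|-|U|)+\mathrm{wild}(V).\]
\end{proposition}
\begin{proof}
Let $\rho\ge4$ be an integer that is at least twice the length of every word $v$ in a transition. We choose three more constants $N,\Lambda,H$, in this order, each sufficiently large, with $\rho\mid N$. The word $\pi$ consists of distinct new letters.

A \emph{cell} $(x,y)$ stands for aligning the $x$-th letter of $\langle U\rangle$ with the $y$-th letter of $\langle V\rangle$, counting from $1$. We call $x$ its column and $y$ its row. Every letter determines its position modulo $N$, and the letters of $\Gamma$ occupy the multiples of $N$. Rows divisible by $\rho$, and their letters, are \emph{hard}. Deleting any letter or inserting a hard letter costs $H$. Inserting any other letter costs $1$.

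A \emph{step} leads from $(x,y)$ to $(x+1,y')$, where $y'>y$ and no hard row lies strictly between $y$ and $y'$. If it skips $j=y'-y-1$ rows, its \emph{gap cost} is $2+j$ for $j>0$ and $0$ for $j=0$.

\emph{Wires.}
We first draw the automaton in the real plane. For each state $q$, choose a segment $\sigma_q$ of slope $1$ inside $[0.4,0.6]^2$. These segments lie on distinct lines, and $\sigma_{q_0}$ lies on $y=x$. For each proper transition $(q,\alpha,v,q')$, join a point on the second half of $\sigma_q$ to a point on the first half of $\sigma_{q'}+(1,|v|)$, and extend this segment slightly at both ends. Call these two points its \emph{departure} and \emph{arrival}. The segment has slope in $(1,\rho)$. It crosses one vertical and $|v|$ horizontal integer lines.

The \emph{wires} are all $\ZZ^2$-translates of the transition segments, of the segments $\sigma_q$ with $q\ne q_0$, and of the line $y=x$. The translates of this line are the \emph{diagonals}. For a generic choice of departures and arrivals, wires meet only in crossings of two wires, away from endpoints and integer lines.

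Near each crossing, bend the shallower wire to slope $1$ and the steeper one to slope $\rho$. To do so, replace a short stretch of the wire by three segments, the middle one passing through the crossing and much shorter than the other two. The outer slopes change arbitrarily little, so no new crossing appears. A wire of slope $1$ is left as it is.

\emph{Cells of a wire.}
Scale the drawing by $N$. For a wire with equation $x=g(y)$, let $x_r=\lfloor g(r\rho)\rfloor$. Then $1\le x_{r+1}-x_r\le\rho$. Give the wire the cells $(x_r+i,r\rho+i)$ for $0\le i<x_{r+1}-x_r$. It has one cell in each column and each hard row that it spans, and consecutive cells form steps. The diagonals consist of the cells with $x\equiv y\pmod N$.

At each crossing, shift the middle segment of the steep wire horizontally by fewer than $\rho$ columns so that, in local coordinates with the origin in a hard row,
\[\text{the shallow wire has cells }(i,i)\quad\text{and the steep wire has cells }(1+r,r\rho).\]
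For large $N$, the outer slopes remain in $(1,\rho)$. The two wires share no cell. Put $s=(1,0)$, $s'=(2,\rho)$, $f=(1,1)$, and $f'=(2,2)$. A step from $(1+r,r\rho)$ to the shallow wire requires $r\rho<r+2\le(r+1)\rho$, so $r=0$. A step from $(i,i)$ to the steep wire requires $i<i\rho\le i+\rho$, so $i=1$. Hence the only steps between the two wires are $s\to f'$ and $f\to s'$. Outside the middle segments, distinct wires are $\Omega(N)$ apart and no step connects them.

\emph{Weights.}
Define a potential on the cells of wires. On diagonals, let $\Psi(x,y)=\Lambda(y-x)$. On the $i$-th cell of any other wire, let $\Psi(x,y)=\Lambda(y-x)+i$. We make one exception at each crossing:
\[\Psi(s)=\Psi(f)-\theta,\qquad\text{where }\theta=
\begin{cases}1&\text{at a departure},\\3&\text{at an arrival},\\2&\text{otherwise.}\end{cases}\]
The \emph{weight} of a cell is the increase in $\Psi$ from its predecessor on the wire, minus the gap cost of that step. The first cell of a wire has weight $1$.

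Weights vanish on the diagonals and are positive elsewhere. Indeed, an ordinary step that skips $j$ rows gives weight $1$ for $j=0$ and $(\Lambda-1)j-1$ for $j>0$. The exception raises $\Psi(s)$ by $\Lambda\pm\Oh(N)$, so $s$ and $s'$ get weights $\Lambda\rho\pm\Oh(N)$ and $\Lambda(\rho-2)\pm\Oh(N)$. Weights depend only on the coordinates modulo $N$.

A cell of a wire is \emph{open} unless one of the following holds:
\begin{itemize}
\item it lies on the wire of $(q,\alpha,v,q')$ in a column divisible by $N$, and the letter of $U$ there is not $\alpha$;
\item it lies on that wire in a row divisible by $N$, and the letter of $V$ there is not the corresponding letter of $v$;
\item it lies on a diagonal, both its coordinates are divisible by $N$, and its two letters do not form an idle transition.
\end{itemize}
The two letters of a cell determine its weight and whether it is open. We define their substitution cost as $H$ if the cell is not an open cell of a wire. Otherwise it is the weight of the cell, plus $1$ if the second letter is a wildcard. Pairs whose first letter is a wildcard never occur and get arbitrary normalized costs. The resulting weight function is normalized.

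\emph{Correctness.}
List the open cells used by an alignment. Add the virtual cells $(0,0)$ and $((|U|+1)N,(|V|+1)N)$, which lie on diagonals and have weight $0$. For consecutive cells $c,c'$ in this list, consider the part of the alignment after $c$, up to and including $c'$. Its \emph{excess} is its cost, minus $\Psi(c')-\Psi(c)$, minus the number of wildcards that it reads. The excesses sum to the cost of the alignment minus the threshold in the statement.

Suppose that the part has $h\ge1$ operations of cost $H$. It spans at most $(h+1)\rho$ rows and reads at most $h+1$ wildcards. Since $\Psi(x,y)-\Lambda(y-x)$ is bounded, the excess is positive for large $H$. Otherwise, $c\to c'$ is a step. Its excess is $0$ along a wire. At a crossing, the steps $s\to s'$, $f\to f'$, $s\to f'$, and $f\to s'$ have gap costs $\rho+1$, $0$, $3$, and $\rho$. Thus $s\to f'$ has excess $3-\theta$, and $f\to s'$ has excess $\theta-1$.

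All excesses are therefore non-negative. They all vanish exactly when the alignment follows open cells of wires, enters transition wires only at their departures, and leaves them only at their arrivals. On each $\sigma_q$, all arrivals precede all departures. Such alignments are precisely the accepting runs, where visiting the scaled copy of $\sigma_q+(i,j)$ means being in state $q$ after reading $i$ letters of $U$ and $j$ letters of $V$.
\end{proof}

\section{Lower Bounds}

\subsection{Register Programs}

A \emph{register machine} has an $m$-bit register $R$ and two control bits, which are initially zero. An \emph{instruction} is a relation on $\{0,1,2\}\times\{0,1\}^3\times\{0,1\}^3$. To execute it with an \emph{advice symbol} from $\{0,1,2\}$, the machine removes the most significant bit of $R$. It then chooses a new bit and new control bits that the instruction relates to the advice symbol, the removed bit, and the old control bits. The new bit becomes the least significant bit of $R$. If no choice exists, the execution fails.

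A \emph{program} is a sequence of instructions, executed with an advice string of the same length. Three full rotations of the register suffice to apply any relation to any three of its bits: copy two of them to the control, apply the relation when the third passes, and write the control back. Programs can therefore guess bits, test them, and do schoolbook arithmetic in linear space and polynomial length.

Let $\varphi$ be a CNF formula with $\nu$ variables and $d=\nu^{\Oh(1)}$ clauses, where $\nu$ is sufficiently large. Its variables are split into four groups, of which the last two have $\ell=g^2$ variables each, for an integer $g$. We write $z$ and $u$ for assignments to the first two groups. Put
\[a=\lceil\nu^{2/3}\rceil,\qquad A=2^a,\qquad L=2^\ell,\qquad m=\ell+a+1.\]

\begin{lemma}\label{lem:program}
There is a length $\lambda=\nu^{\Oh(1)}$ such that, for every odd $\Delta$, there are programs $P_z$ and advice strings $\beta_u$ of length $\lambda$, each computable in polynomial time, with the following properties.
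\begin{enumerate}
\item The symbol $2$ occurs in $\beta_u$ exactly at the first position, and $P_z$ fails unless its first advice symbol is $2$.
\item A successful execution of $P_z$ with $\beta_u$ starts with $R\equiv A\pmod{2A}$ and ends with an odd value.
\item Some execution of $P_z$ with $\beta_u$ changes the register by $\Delta$ modulo $2^m$ if and only if $(z,u)$ extends to a satisfying assignment of $\varphi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The program checks its first advice symbol and checks that $R\equiv A\pmod{2A}$. It views the top $\ell$ bits as $g$ digits $\tau_1,\ldots,\tau_g\in[0\dd2^g)$. The low $a+1$ bits serve as work space. They hold $\lceil\log(d+1)\rceil$ additional bits for each digit, a signed accumulator $Z$ that starts at $0$, and scratch space. This takes $\Oh(\sqrt\nu\log\nu)$ bits, which fits. All guesses below range over $[0\dd2^g)$.
\begin{enumerate}
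\item[(a)] For each $i$, guess $\eta_i$, add $d\tau_i^2+2\tau_i\eta_i$ to $Z$, and overwrite digit $i$ with $\eta_i$.
\item[(b)] For each clause $c=1,\ldots,d$, initialize a flag that records whether $z$ or $u$ satisfies it. The answer for $z$ is built into the program, and the answer for $u$ is read from the advice. Then, for each digit $i$ with current value $v_i$, guess $\sigma_{c,i}$. Interpret $\sigma_{c,i}$ and $(v_i-(c-1)\sigma_{c,i})\bmod2^g$ as the values of the $i$-th $g$ variables of the third and fourth groups, and set the flag if they satisfy the clause. Add $\sigma_{c,i}^2$ to $Z$ and $\sigma_{c,i}$ to digit $i$. After the last digit, fail unless the flag is set.
\item[(c)] For each digit $i$ with current value $v_i$, guess $\tau'_i$, subtract $2\tau'_iv_i$ from $Z$, and overwrite the digit with $\tau'_i$.
\item[(d)] Fail unless $Z=0$. Output $(2A\tau'+A+\Delta)\bmod2^m$, where $\tau'$ is the number with digits $\tau'_i$. This amounts to adding a constant to the top bits and overwriting the work space.
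\end{enumerate}
The length of the program and the times at which it reads advice can be made independent of $z$ and $\Delta$. Properties 1 and 2 are immediate.

The register changes by $\Delta$ exactly when $\tau'_i=\tau_i$ for all $i$. In that case,
\[Z=\sum_i\Big(d\tau_i^2+2\tau_i\eta_i+\sum_c\sigma_{c,i}^2-2\tau_i\big(\eta_i+\sum_c\sigma_{c,i}\big)\Big)=\sum_{c,i}(\sigma_{c,i}-\tau_i)^2.\]
So $Z=0$ forces $\sigma_{c,i}=\tau_i$ for all $c,i$, and then every clause is evaluated on the same assignment $(z,u,\tau,\eta)$. Conversely, if this assignment satisfies $\varphi$, these guesses succeed on the input $2A\tau+A$.
\end{proof}

\subsection{The Strings and the Automaton}

Let $b$ be a power of two. Suppose that the first two groups have $\ell+\log b$ and $\log b$ variables, so that $2^\nu=L^3b^2$. Write $z=(r,c)$ with $r\in[0\dd L)$ and $c\in[0\dd b)$, and let $u\in[0\dd b)$. Put
\[S=2^{m+2}=8AL,\qquad p=(4b+1)A,\qquad t=2L,\qquad\Delta=5+2p+36\lambda.\]
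Note that $S$ divides $8tp$. We assume $L\ge8$. For large $\nu$, the number $A$ exceeds $16\lambda$ and any given constant.

\subparagraph*{Strings}
The alphabet consists of the blank $\mathtt0$ and of \emph{markers}. The markers are the wildcards $\bot,\top$ and the \emph{ordinary} markers. An ordinary marker carries an advice symbol and a label, which is an instruction or one of \textsf{start}, \textsf{stop}, \textsf{last}, \textsf{none}. A \emph{block} is $\mathtt0^{S-1}$ followed by a marker.

The word $Q_r$ consists of $p$ blocks with ordinary markers, numbered from $1$. Put $x_c=cA+A/2$ and $y_u=(2b+u)A$.
\begin{itemize}
\item For each $c$, block $x_c$ has label \textsf{start}, block $x_c+2s-1$ has the $s$-th instruction of $P_{(r,c)}$ for $s=1,\ldots,\lambda$, and block $x_c+2\lambda$ has label \textsf{stop}. Block $p$ has label \textsf{last}. All other labels are \textsf{none}.
\item For each $u$, block $y_u+8(s-1)+1$ carries the $s$-th symbol of $\beta_u$. All other advice symbols are $0$.
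\end{itemize}
The word $B$ consists of $p$ blocks with markers $\bot,\ldots,\bot,\top$. Define
\[U=Q_0^t\,Q_1^t\cdots Q_{L-1}^t,\qquad V=B\,Q_0^{t-1}\,B\,Q_1^{t-1}\cdots B\,Q_{L-1}^{t-1}\,B.\]
Thus $|V|-|U|=pS$.

\subparagraph*{Automaton}
Every transition reads one letter $\alpha$ of $U$. The automaton is at \emph{position} $(x,y)$ after reading $x$ letters of $U$ and $y$ letters of $V$.
\begin{description}
\item[Idling.] In $q_0$, read $\alpha$ from $V$. If $\alpha$ is a marker, a wildcard may be read instead.
\item[Entry and exit.] In $q_0$, if $\alpha$ has label \textsf{last}, read $\top\mathtt{00}$ (an \emph{entry}) or $\mathtt{00}\top$ (an \emph{exit}) and stay in $q_0$.
\item[Drifting.] The states $q_0$ and $q_1$ have speeds $1$ and $2$. Read as many letters of $V$ as the speed, and $8$ more if $\alpha$ is a marker. If these letters contain a marker, read $16$ further blanks. The transition is forbidden if both $\alpha$ and the first letter read from $V$ are markers. If $\alpha$ is blank, keep the state. Otherwise, move to $q_0$ or $q_1$, or begin executing if $\alpha$ has label \textsf{start}.
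\item[Executing.] The control bits are kept in the state. Each instruction has three phases.
\begin{enumerate}
\item Read $2$ letters of $V$ per transition until a marker of $V$ has been read. It must be ordinary, and it supplies the advice symbol.
\item Read $4$ letters per transition until a marker of $U$ has been read. It supplies the instruction. This phase must read $2+h$ markers of $V$ for some $h\in\{0,1\}$.
\item Apply the instruction with removed bit $h$, choosing a new bit $h'$. Read $5-h$ letters per transition until the next marker of $U$ has been read, except that the first transition reads $3-h+4h'$ letters. If that marker has label \textsf{stop}, go to $q_0$. Otherwise, begin another instruction.
\end{enumerate}
\end{description}
This automaton satisfies Definition~\ref{def:aut}, and it does not depend on $\varphi$ or on any parameter.

\begin{lemma}\label{lem:step}
An instruction begun at position $(iS,jS+4R+2)$, where $R\in[0\dd2^m)$, is taken from block $i+1$ of $U$, with advice from block $j+1$ of $V$. It ends at $((i+2)S,(j+8)S+4R'+2)$, where $R'$ is the result of executing it on $R$.
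\end{lemma}
\begin{proof}
Let $v=4R+2$. Phase 1 takes $(S-v)/2$ transitions and phase 2 takes $(S+v)/2$. They end at $y=(j+3)S+2v$, so $h=\lfloor2v/S\rfloor$ is the top bit of $R$. Phase 3 adds $(5-h)S+4h'-2$ to $y$. This gives $R'=2R-2^mh+h'$.
\end{proof}

Consider the quantity
\[\Phi(x,y)=y-x-8\lfloor x/S\rfloor-16\lfloor y/S\rfloor.\]
Drifting in $q_0$ preserves $\Phi$, and reading a block of $U$ in $q_1$ increases it by $S$. By Lemma~\ref{lem:step}, a program that turns $R$ into $R'$ changes $\Phi$ by
\begin{equation}\label{eq:program}
4(R'-R)-144\lambda\pmod S.
\end{equation}
The position $(i_0S,i_0S+2)$ with $i_0\equiv p\pmod{tp}$ has $\Phi\equiv2-24p\pmod S$. The position $(i_1S-1,(i_1+p)S-3)$ with $tp\mid i_1$ has $\Phi\equiv22-16p\pmod S$. We call these \emph{entry positions} and \emph{exit positions}. From any entry position to any exit position, $\Phi$ changes by
\begin{equation}\label{eq:total}
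20+8p=4\Delta-144\lambda\pmod S.
\end{equation}

\begin{lemma}\label{lem:sound}
If the automaton accepts $(U,V)$, then $\varphi$ is satisfiable.
\end{lemma}
\begin{proof}
The offset never decreases, and it ends at $pS$. At offset $0$, markers face markers, so the only available proper transition is an entry. It leads to an entry position.

From then until an exit, the offset is $2$ modulo $4$ whenever the state is $q_0$. Hence there is no further entry and no idling on markers, and an exit must occur. The exit completes a word $Q_r$ in $U$ and a word $B$ in $V$. The resulting offset is a positive multiple of $pS$, so it equals $pS$. The exit is therefore taken from an exit position.

By Lemma~\ref{lem:step} and property 1 of Lemma~\ref{lem:program}, every execution in between runs some $P_z$ with some $\beta_u$. At a position $(iS,jS+4R+2)$, we have $\Phi\equiv4R+2\pmod8$, so drifting preserves the parity of $R$. By property 2, there is at most one execution. There is at least one, because~\eqref{eq:total} is not divisible by $8$. Comparing~\eqref{eq:program} with~\eqref{eq:total} gives $R'-R\equiv\Delta\pmod{2^m}$, and property 3 applies.
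\end{proof}

\begin{lemma}\label{lem:complete}
If $\varphi$ is satisfiable, then the automaton accepts $(U,V)$.
\end{lemma}
\begin{proof}
Choose $r,c,u$ and $R\equiv A\pmod{2A}$ such that $P_{(r,c)}$ with $\beta_u$ can change $R$ by $\Delta$. Put $i_0=(rt+1)p$ and $i_1=(r+1)tp$. At offsets $0$ and $pS$, every marker of $U$ faces an equal marker or a wildcard. So the automaton can reach the entry position for $i_0$, and it can accept from the exit position for $i_1$. It remains to connect the two.

We have $2x_c+4y_u\equiv A\pmod{2A}$, the number $6p$ is an odd multiple of $2A$, and $2^m=2AL$. Hence there is a $T\in[2\dd L+2)$ with
\[R\equiv6Tp+2x_c+4y_u\pmod{2^m}.\]
We plan to start the program at $(iS,jS+4R+2)$, where $i=i_0+Tp+x_c$ and $j=i_0+Tp+y_u$. Both heads are then inside copies of $Q_r$, in front of $P_{(r,c)}$ and $\beta_u$. Two stretches of drifting are needed: from the entry position to this start, and from the end of the program to the exit position. Each spans at least $2p$ blocks of $U$.

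In each stretch, $\Phi$ must grow by $fS$ for an integer $f$. For the first, this follows from the choice of $T$. For the second, it follows from~\eqref{eq:program} and~\eqref{eq:total}. Since $bA<y_u-x_c<3bA$ and $6\lambda<A$, the offset must grow in each stretch by between $bAS$ and $(3b+1)AS$, up to $\Oh(S)$. The remaining terms of $\Phi$ change by at most $24tp=\Oh(bS)$. As $A$ is large, we get $0\le f\le p$.

Read $f$ blocks of the stretch, other than the first and the last, in $q_1$, and read the rest in $q_0$. The forbidden case never arises: just before a marker of $U$ is read, $y$ is $0$ or $1$ modulo $4$. We arrive at the required value of $x$ with the required value of $\Phi$. Every drifting transition that reads a marker of $V$ reads at least $16$ more letters, so $y\bmod S\ge16$ on arrival. Both targets also satisfy this inequality, and $y\mapsto y-16\lfloor y/S\rfloor$ is injective on such values. Hence each stretch ends exactly at its target.
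\end{proof}

\subsection{Completing the Reduction}

Let $(w,2)$ be the scheme that Proposition~\ref{prp:sim} gives for our automaton. Put $X=\langle U\rangle$, $Y=\langle V\rangle$, and $K=\Lambda NpS+(L+1)p$. By Lemmas~\ref{lem:sound} and~\ref{lem:complete}, $\varphi$ is satisfiable if and only if $\ed^{w,2}(X,Y)\le K$. The strings have length $\Oh(L^3bA^2)$, and $K=\Oh(LbA^2)$.

Fix $\gamma>0$. Given a $q$-CNF formula, add $\Oh(\sqrt\nu)$ dummy variables so that $\nu=3\ell+2\lceil\gamma\ell\rceil$ for a perfect square $\ell$, and take $b=2^{\lceil\gamma\ell\rceil}$. Since $A=L^{o(1)}$, we obtain
\begin{equation}\label{eq:sizes}
|X|,|Y|\le L^{3+\gamma+o(1)},\qquad K\le L^{1+\gamma+o(1)},\qquad 2^\nu=\Theta(L^{3+2\gamma}).
\end{equation}
The strings can be built in $L^{3+\gamma+o(1)}$ time. Thus, deciding these instances in $\Oh(L^{3+2\gamma-\delta})$ time, for a $\delta>0$ independent of $q$, refutes SETH.

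\begin{proof}[Proof of Theorem~\ref{thm:cubic}]
We may assume $\epsilon<1$. Take $\gamma=\epsilon$. Run the supposed algorithm, and stop it if it exceeds its time bound for distance $K$. By~\eqref{eq:sizes}, this takes $L^{3+\epsilon+o(1)}+L^{3+2\epsilon-\epsilon^2+o(1)}$ time, which refutes SETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
For $\kappa<1$, choose $\gamma>0$ with $(1+\gamma)/(3+\gamma)=\kappa$, and let $n=\max(|Y|,\lceil K^{1/\kappa}\rceil)\le L^{3+\gamma+o(1)}$. The claim follows from $(3+\gamma)(1+3\kappa)/2=3+2\gamma$. The case $\kappa=1$ follows from the case of $\kappa$ sufficiently close to $1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dynamic}]
Again assume $\epsilon<1$ and take $\gamma=\epsilon$. Initialize the data structure on $(X,X)$. Turn the second string into $Y$ by replacing $Lp$ markers with wildcards and appending $NpS$ letters. This takes $\Oh(K)$ edits, and the distance stays $\Oh(K)$ throughout. The total time is $n^{1+o(1)}+K^{3-\epsilon}n^{o(1)}$, which refutes SETH as in the proof of Theorem~\ref{thm:cubic}.
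\end{proof}

\end{document}
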